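# The quantum invariants of a periodic homology sphere and the Alexander polynomial of its axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer, Kania-Bartoszynska and Przytycki, and then Chen and Le, showed that the quantum invariants of a $p$-periodic homology sphere at a $p$-th root of unity are real modulo $p$, up to a phase. We compute these invariants modulo a smaller ideal: they are a power of $q$ times a product of inverse Alexander polynomials. The formula holds for every simple Lie algebra and every period, and it extends to free actions. It gives new obstructions to periodicity. For odd prime periods it determines exactly which residues occur.

## 1. Introduction

A *homology sphere* means an oriented integral homology 3-sphere. It is *$n$-periodic* if $\mathbb Z/n$ acts on it smoothly and preserving orientation, fixing a circle (the *axis*) pointwise and acting freely elsewhere.

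Let $\mathfrak g$ be a complex simple Lie algebra with Weyl group $W$, weight lattice $X$, root lattice $Y$ and Weyl vector $\rho$. Short roots have $(\alpha|\alpha)=2$. Let $r_{\mathfrak g}$ be the dual Coxeter number times the ratio of the squared lengths of long and short roots.

Habiro and Le [HL] attach to a homology sphere $M$ an element $J_M=J_M^{\mathfrak g}$ of the Habiro ring $\widehat{\mathbb Z[q]}$. Its values at roots of unity are the Witten–Reshetikhin–Turaev invariants $\tau_\xi^{\mathfrak g}(M)$ and $\tau^{P\mathfrak g}_\xi(M)$, whenever these are defined. Taylor expansion embeds $\widehat{\mathbb Z[q]}$ in $\mathbb Z[[q-1]]$ and sends $J_M$ to the Ohtsuki series.

### Previous results

Let $M$ be $p$-periodic, $p$ prime, and let $\xi$ have order $p$. Then
$$\tau^{P\mathfrak g}_\xi(M)\equiv \xi^{j}\,\overline{\tau^{P\mathfrak g}_\xi(M)}\pmod p\quad\text{for some integer } j. \tag{1}$$
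This was proved for $sl_2$ and odd $p$ in [GKP]. Chen and Le [CL, Theorem 5.2] proved it for all $\mathfrak g$, provided $p>r_{\mathfrak g}$ and $p\nmid |W|\,|X/Y|$. To my knowledge, (1) is still the best criterion for periodicity in terms of these invariants of $M$ alone.

Other congruences use roots of unity of order prime to $p$ and compare $M$ with its orbit space [Gi], [Ch], [CL, Theorem 4.4], [Qa]. Garoufalidis and Kricker [GK] computed the LMO invariant of cyclic branched covers over $\mathbb Q$. Kerler [Ke] related the Alexander polynomial to mod $p$ TQFTs.

### New results

We work in a more general setting:

> $(*)$ The group $\mathbb Z/n$ acts smoothly on a homology sphere $M$, preserves the orientation and a knot $C$, and acts freely on $M\setminus C$.

This includes all periodic actions. It includes all free actions: take for $C$ the preimage of a knot in the quotient whose monodromy generates $\mathbb Z/n$. By Smith theory it therefore includes all faithful orientation-preserving cyclic actions of prime power order.

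By Lemma 1 below, there are a knot $K$ in a homology sphere $N$ and an integer $s$ such that $M$ is $-1/s$ surgery on the branch knot in the $n$-fold cyclic branched cover of $(N,K)$. For a periodic action, $N$ is the orbit space, $K$ is the image of the axis, and $s=0$.

Let $\sigma=\sum_{\omega^n=1}\sigma_\omega(K)$ be the total Tristram–Levine signature, with the convention that the right-handed trefoil has signature $-2$. We will see that $8\mid\sigma$. Let $\Delta$ be the Alexander polynomial of $C\subset M$, normalized by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. Put
$$v=12|\rho|^2\cdot\frac{\sigma}{8}\in\mathbb Z,\qquad \delta=\prod_{\alpha>0}\Delta(e^\alpha)\in\mathbb Z[Y]^W,$$
$$I_n=\Big(\tfrac nd\,(q^d-1)\ :\ d\mid n\Big)\subset\mathbb Z[[q-1]].$$
For a prime $p$ we have $I_p=(p(q-1),(q-1)^p)$. Similar ideals occur for periodic links [Po].

The characters $\chi_\lambda$, for $\lambda$ in the set $Y_+$ of dominant elements of $Y$, form a basis of $\mathbb Z[Y]^W$. Write $\kappa(\lambda)=(\lambda|\lambda+2\rho)/2$, and let $[\lambda]$ be the quantum dimension. Define a linear map $\mathcal L_s$ by $\mathcal L_s(\chi_\lambda)=q^{s\kappa(\lambda)}[\lambda]$, and set
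$$G_s(q)=\sum_{j\ge0}\mathcal L_s\big((1-\delta)^j\big)\in\mathbb Z[[q-1]].$$
Convergence is shown in §4.

**Theorem A.** *In the setting $(*)$, for every $n$ and every simple $\mathfrak g$,*
$$J_M^{\mathfrak g}(q)\equiv q^{v}\,G_s(q)\pmod{I_n}.$$
*In particular, if $M$ is $n$-periodic with axis $C$, then*
$$J^{\mathfrak g}_M(q)\equiv q^{v}\prod_{\alpha>0}\Delta\big(q^{(\alpha|\rho)}\big)^{-1}\pmod{I_n}. \tag{2}$$

Formula (2) is the case $s=0$, since $\mathcal L_0$ is the ring homomorphism $e^\beta\mapsto q^{(\beta|\rho)}$.

Eliminating $\Delta$ and $\sigma$ gives criteria that involve only $M$. Put $\hat J_M=q^{-J_M'(1)}J_M$.

**Corollary B.** *Let $M$ be an $n$-periodic homology sphere and $\mathfrak g$ any simple Lie algebra.*

1. *We have $\hat J^{\mathfrak g}_M(q)\equiv\hat J^{\mathfrak g}_M(q^{-1})$ modulo $I_n$. Hence if $p^k\mid n$ and $\xi$ has prime order $p$, then $J_M^{\mathfrak g}(\xi)$ satisfies (1) modulo $p^k(1-\xi)$, with no restriction on $p$.*
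2. *The $sl_2$ invariant determines all the others modulo $I_n$:*
$$\hat J_M^{\mathfrak g}(q)\equiv\prod_{\alpha>0}\hat J_M^{sl_2}\big(q^{(\alpha|\rho)}\big)\pmod{I_n}.$$
3. *If $n=p$ is an odd prime and $\xi$ has order $p$, then $J^{\mathfrak g}_M(\xi)$ is congruent modulo $p(1-\xi)$ to a unit of $\mathbb Z[\xi]$. In particular its norm is $1$ modulo $p^2$.*

In §6 we give a homology sphere for which (1) excludes no prime period, while Corollary B excludes all but finitely many. The next theorem shows that, for odd prime periods, it is possible to list all restrictions modulo $I_p$.

**Theorem C.** *Let $p$ be an odd prime. A family of residues modulo $I_p$, indexed by the simple Lie algebras, equals $(J^{\mathfrak g}_M)_{\mathfrak g}$ for some $p$-periodic homology sphere $M$ if and only if it has the form*
$$q^{12|\rho|^2c}\prod_{\alpha>0}u\big(q^{(\alpha|\rho)}\big).$$
*Here $c\in\mathbb Z$, $u$ is a unit of $\mathbb Z[q]/(q^p-1)$ with $u(1)=1$ and $u(q)=u(q^{-1})$, and neither depends on $\mathfrak g$.*

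### Method

At a fixed root of unity, the invariants of cyclic covers are power sums of eigenvalues of a transfer matrix. This idea is Gilmer's [Gi] and underlies [GKP]. It gives congruences at each root separately, but does not identify the residues.

To identify them, we splice $C$ with the torus knots $T(p^A,b)$, interpolate in $b$, and let $A\to\infty$. This produces one integral power series $f(y,q)$ with $f(q,q)=q^{-v}J_M$. The transfer matrices show that $f(y,q)\equiv f(y,1)$ modulo $I_n$, and the LMO invariant computes $f(y,1)$. The proof does not use a TQFT.

## 2. Results used

Let $D$ be the least positive integer with $D(X|X)\subset\mathbb Z$, and put $\mathcal A=\mathbb Z[q^{\pm1/2D}]$. Let $V_\lambda$ be the simple $U_q(\mathfrak g)$-module of highest weight $\lambda$, and write $\chi_\lambda=\sum_\beta m_\lambda(\beta)e^\beta$. For any weight $\beta$ put
$$[\beta]=\prod_{\alpha>0}\frac{q^{(\beta+\rho|\alpha)/2}-q^{-(\beta+\rho|\alpha)/2}}{q^{(\rho|\alpha)/2}-q^{-(\rho|\alpha)/2}}.$$
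For $\beta\in Y$ we have $[\beta]\in\mathbb Z[q^{\pm1}]$, and $|\beta|^2/2$ and $(\beta|\rho)$ are integers.

**(F1) Link invariants** [L1], [L2, §1]. The operator of a coloured framed tangle has a matrix over $\mathcal A$ in the tensor product bases. If all colours lie in $Y_+$, the link invariant $J_L$ lies in $\mathbb Z[q^{\pm1}]$. The twist acts on $V_\lambda$ by $q^{\kappa(\lambda)}$.

An endomorphism $A$ of a module $V$ induces an endomorphism $A_\lambda$ of $\operatorname{Hom}(V_\lambda,V)$. If $A$ has a matrix over $\mathcal A$, then the characteristic polynomial of $A_\lambda$ has coefficients in $\mathcal A$. Indeed, its roots are integral over the integrally closed ring $\mathcal A$. This argument is from [L2], where it is credited to Masbaum and Wenzl.

Suppose a coloured link $L\subset S^1\times D^2$ is the closure of a tangle with operator $A$. Its satellite $T(L)$ along a framed knot $T\subset S^3$ satisfies
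$$J_{T(L)}=\sum_\lambda \operatorname{tr}(A_\lambda)\,J_T(\lambda). \tag{3}$$

**(F2) Torus knots** [RJ]. The $(a,b)$ torus knot with framing $ab$ and colour $\lambda$ has invariant
$$\sum_\beta m_\lambda(\beta)\,q^{(b/a)\kappa(a\beta)}\,[a\beta].$$

**(F3) Surgery formula** [L2], [HL, §1.3 and §8]. Let $\xi$ have order $r>r_{\mathfrak g}$, and put $R=2Dr$. Specialize $q^{1/2D}$ to a primitive $R$-th root of unity so that $q=\xi$. Let $\mathcal C$ be the set of dominant $\lambda$ with $(\lambda+\rho|\alpha_0)<r$, where $\alpha_0$ is the highest short root. Here we take $\lambda\in X$ if $r$ is even and $\lambda\in Y$ if $r$ is odd. For a framed link $L$ with $m$ components put
$$F(L)=\sum_{\lambda_1,\dots,\lambda_m\in\mathcal C}[\lambda_1]\cdots[\lambda_m]\,J_L(\lambda_1,\dots,\lambda_m).$$

The values $F_\pm$ on the $\pm1$-framed unknots are nonzero. If surgery on $L$ gives a homology sphere $M$, and the linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues, then
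$$F(L)\,F_+^{-\sigma_+}F_-^{-\sigma_-}=J_M(\xi)\in\mathbb Z[\xi].$$

Moreover $F_-=\overline{F_+}$ and $F_+=\xi^{-|\rho|^2/2}\gamma/\prod_{\alpha>0}(1-\xi^{(\alpha|\rho)})$. Here $\gamma$ is a quadratic Gauss sum, so $\gamma/|\gamma|$ is an eighth root of unity, and for odd $r$ the exponent is read modulo $r$. Hence, as in [CL, Lemma 4.2],
$$(F_+/F_-)^4=\xi^{-12|\rho|^2}. \tag{4}$$

**(F4) The LMO invariant.** Let $Z$ be the LMO invariant, and $Z^w$ the wheeled Kontsevich–LMO invariant of a framed knot [BL]. Let $\mathcal W$ be the $\mathfrak g$-weight system, with values in $S(\mathfrak g)^{\mathfrak g}\cong S(\mathfrak h)^W$. Put $q=e^h$ and $\mathcal W_h=h^{\deg}\mathcal W$, where the degree of a diagram is half its number of vertices.

We view $\chi\in\mathbb Z[Y]^W$ as the invariant function $x\mapsto\chi(\exp x)$ on $\mathfrak g$, and put $\mathsf j(x)=\det^{1/2}\frac{\sinh(\operatorname{ad}x/2)}{\operatorname{ad}x/2}$. In (c) and (d), $C'$ is a $0$-framed knot with Alexander polynomial $\Delta$ in a homology sphere.

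- (a) $J_M(e^h)=\mathcal W_hZ(M)$ for every homology sphere $M$ [KLO], [HL].
- (b) For a framed knot $T\subset S^3$, we have $J_T(\lambda)=\dim V_\lambda\cdot P_T(\lambda+\rho)$ with $P_T=\mathcal W_hZ^w(T)$. This is the universality of the Kontsevich integral, combined with the identification of wheeling with the Duflo map [BLT].
- (c) Glue the exteriors of $C'$ and $T$ by sending the meridian of each to the framing curve of the other. The result has LMO invariant $\omega_0\langle Z^w(C'),Z^w(T)\rangle$. The bracket glues all legs in all ways, and $\omega_0$ is a fixed series of closed diagrams with constant term $1$. This is a special case of [MM, Theorem 3.1], with the framing of $T$ absorbed into $Z^w(T)$.
- (d) The diagrams in $Z^w(C')$ have no tree components. The part of Euler characteristic zero, which consists of products of wheels, has weight $\mathsf j\,\delta^{-1}$. This is the Melvin–Morton–Rozansky theorem in homology spheres [Kr], [Li]. Wheeling does not change this part.

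## 3. A trace formula

**Lemma 1.** *In the setting $(*)$, the quotient $E$ of the exterior $\tilde E$ of $C$ is the exterior of a knot $K$ in a homology sphere $N$. For some $s$, the manifold $M$ is $-1/s$ surgery on the branch knot in the $n$-fold cyclic branched cover of $(N,K)$.*

*Proof.* The manifold $E$ has torus boundary and is homotopy equivalent to a 2-complex of Euler characteristic $0$. Over any field, a nonzero 2-cycle would lift to a nonzero class in $H_2(\tilde E)=0$. So $H_2(E)=0$ and $\dim H_1(E)=1$ over every field.

It follows that $H_1(E;\mathbb Z)=\mathbb Z$ and that $H_1(\partial E)\to H_1(E)$ is onto. Choose a basis $\mathsf m,\mathsf l$ of $H_1(\partial E)$ mapping to $1,0$. Filling along $\mathsf m$ gives $(N,K)$, and $\tilde E$ is the unique $n$-fold cyclic cover of $E$.

A lift $\tilde{\mathsf l}$ of $\mathsf l$ is the longitude of $C$. So the meridian of $C$ is $\pm(\tilde{\mathsf m}-s\tilde{\mathsf l})$ for some $s$, where $\tilde{\mathsf m}$ is the preimage of $\mathsf m$. ∎

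Start from an algebraically split presentation of $N$ and unknot $K$ as in the proof of [GKP, Theorem 7]. This presents $E$ as surgery on a link $L\subset S^1\times D^2$ whose components have winding number $0$. Its linking matrix is diagonal, with $m_+$ entries $+1$ and $m_-$ entries $-1$.

Let $L_j\subset S^1\times D^2$ be the preimage of $L$ under the $j$-fold cover. For a framed knot $T\subset S^3$, let $M_j(T)$ be the result of surgery on $T(L_j)$. The linking matrix $B_j$ of $T(L_j)$ does not depend on $T$, since the winding numbers vanish. If $U_s$ is the $s$-framed unknot, then
$$M=M_n(U_s).$$
Also $M_n(T)$ is the splice in (F4c), where $C'$ is the branch knot in $M_n(U_0)$. This knot has the same exterior as $C$, so its Alexander polynomial is $\Delta$.

Let $B(t)$ be the equivariant linking matrix of $L$. It is classical that $\det B(t)=\pm\Delta_K(t)$ and $\operatorname{sign}B(\omega)-\operatorname{sign}B(1)=\sigma_\omega(K)$; see [GK]. The matrix $B_j$ is unitarily equivalent to $\bigoplus_{\omega^j=1}B(\omega)$. Hence
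$$\det B_j=\pm\prod_{\omega^j=1}\Delta_K(\omega),\qquad \sigma_j:=\operatorname{sign}B_j-j\operatorname{sign}B_1=\sum_{\omega^j=1}\sigma_\omega(K).$$

For $d\mid n$, the integer $\det B_d$ divides $\det B_n=\pm1$. The row sums of $B_d$ are $\pm1$. Its diagonal entries are odd, because $B_{ii}(t)=B_{ii}(t^{-1})$ and $B_{ii}(1)=\pm1$. So $(1,\dots,1)$ is a characteristic vector of square $d\operatorname{sign}B_1$. Van der Blij's lemma now gives $8\mid\sigma_d$. Put $v_d=12|\rho|^2\sigma_d/8$, so that $v_n=v$.

**Lemma 2.** *In the notation of (F3), let $L'\subset S^3$ be a framed link with $m$ components whose linking matrix $B$ has determinant prime to $R$. Then $F(L')/F_+^m$ is an algebraic integer.*

*Proof.* Changing a framing by $R$ does not change $F$. Nor does inserting $\pm R$ full twists in two parallel strands, coloured $\lambda$ and $\lambda'$ say. To see this, write the link as the closure of a tangle on those two strands. The insertion multiplies the $\mu$-term of (3) by $q^{\pm R(\kappa(\mu)-\kappa(\lambda)-\kappa(\lambda'))}$, which specializes to $1$. So we may change a linking matrix arbitrarily modulo $R$ without changing $F$.

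We claim that some direct power of $B$ is congruent modulo $R$ to a symmetric unimodular matrix. (Passing to many copies is a device from [BCL].) Choose $k\geq1$ with $(\det B)^k\equiv1$, and put $B'=B^{\oplus4k}$.

Writing $R-1$ as a sum of four squares gives a $4\times4$ quaternion matrix $Q$ with $Q^TQ\equiv-I$ and $\det Q\equiv1$. So changes of basis in $SL(\mathbb Z/R)$ give
$$B'\oplus B'\ \cong\ B'\oplus(-B')\ \cong\ \begin{pmatrix}B'&B'\\B'&0\end{pmatrix}.$$
The map $SL(\mathbb Z)\to SL(\mathbb Z/R)$ is onto. Lift the change of basis, and lift the off-diagonal blocks to $P$ and $P^T$ with $P\in SL(\mathbb Z)$. This proves the claim.

Thus $F(L')^{8k}=F(L'')$, where $L''$ has $8km$ components and presents a homology sphere. By (F3) and (4), $(F(L')/F_+^m)^{8k}$ is an algebraic integer. ∎

**Proposition 3.** *Let $\xi$ have order $r>r_{\mathfrak g}$. Fix any prime $\ell$ and an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. There are finitely many elements $z_{\lambda,i}\in\overline{\mathbb Z}_\ell$, with $\lambda\in Y_+$, such that for every $d\mid n$ and every framed knot $T$,*
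$$\xi^{-v_d}J_{M_d(T)}(\xi)=\sum_{\lambda,i}z_{\lambda,i}^{\,d}\;J_T(\lambda)\big|_{q=\xi}.$$

*Proof.* Cut $L$ along a meridian disc to get a tangle $\mathsf T$, and mark a base point on each component of $L$. Let $\mathbb V$ be the direct sum, over all $\mathcal C$-colourings of the cut points, of the corresponding tensor products.

For generic $q$, define $A=\sum_c w(c)J_{\mathsf T}(c)\in\operatorname{End}\mathbb V$. Here $c$ runs over the $\mathcal C$-colourings of the arcs and circles of $\mathsf T$. The weight $w(c)$ is the product of the quantum dimensions of the colours at the base points.

The diagonal blocks of $A^j$ are sums over the colourings of $\mathsf T^j$ that close up to colourings of $L_j$. Each component of $L_j$ contains exactly one lifted base point. Since winding numbers vanish, only $\lambda\in Y_+$ occur in (3). So (3) gives
$$F(T(L_j))=\sum_{\lambda\in Y_+}\operatorname{tr}(A_\lambda^j)\,J_T(\lambda)$$
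after specialization.

By (F1) we may specialize the characteristic polynomial of $A_\lambda$. Let $z_{\lambda,i}$ be its roots divided by $F_0=F_+^{m_+}F_-^{m_-}$. Then for all $j\ge1$,
$$F(T(L_j))/F_0^{\,j}=\sum_{\lambda,i}z_{\lambda,i}^{\,j}\,J_T(\lambda)\big|_{q=\xi}. \tag{5}$$
For $d\mid n$ we have $\sigma_\pm(B_d)=dm_\pm\pm\sigma_d/2$. By (4), the left side of (5) at $j=d$ is therefore $\xi^{-v_d}J_{M_d(T)}(\xi)$.

It remains to discard the $z_{\lambda,i}$ that are not integral. A prime divides $\det B_j$ exactly when, in that characteristic, $\Delta_K$ has a root $t$ with $t^j=1$. Let $e$ be a common multiple of the orders of all nonzero roots of $\Delta_K$ in the characteristics dividing $R$. Since $\det B_d=\pm1$, the integer $\det B_{d+ej}$ is prime to $R$ for all $j\ge0$.

By Lemma 2, (5) is $\ell$-adically bounded along this progression. Write it there as $x_j=\sum_b c_b\,b^j$, where $b$ runs over the distinct values of $z_{\lambda,i}^e$. By Vandermonde's determinant, each $c_bb^j$ is a fixed linear combination of finitely many terms $x_j,x_{j+1},\dots$, so it is bounded. Hence $c_b=0$ whenever $|b|_\ell>1$.

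So the terms with $|z_{\lambda,i}|_\ell>1$ contribute zero to (5) at the exponent $d$, for every $d\mid n$ and every $T$. We delete them. ∎

## 4. Integral combinations of knots

Call a function $\phi$ on $Y_+$ *regular* if $\phi(\lambda)=\dim V_\lambda\cdot P(\lambda+\rho)$ for an invariant polynomial $P$. The polynomial is unique, since $Y_+$ is Zariski dense. Extend $\phi$ linearly to $\mathbb Z[Y]^W$ by $\phi(\chi_\lambda)=\phi(\lambda)$. Kirillov's character formula gives
$$\phi(\chi)=P(\partial)(\mathsf j\,\chi)(0).$$
The function $(1-\delta)^j$ vanishes to order at least $j$ at $0$. So the sum
$$\mathcal D(\phi):=\sum_{j\ge0}\phi\big((1-\delta)^j\big)=P(\partial)(\mathsf j\,\delta^{-1})(0) \tag{6}$$
is finite. In particular, $\mathcal D(\phi)$ is a finite integer combination of values of $\phi$.

By (F4b), the Taylor coefficients of $J_T(\lambda)$ at $q=1$ are regular. Since $J_{U_s}(\lambda)=\mathcal L_s(\chi_\lambda)$, the series defining $G_s$ converges. It is obtained by applying $\mathcal D$ to each Taylor coefficient of $J_{U_s}$.

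Fix a prime $p$ and put $\Lambda=\mathbb Z_p[[q-1]]$. Consider finite formal sums $\mathbf T=\sum c_iT_i$ of framed knots, where each $c_i$ is an element of $\mathbb Z[q^{\pm1}]$ divided by a product of cyclotomic polynomials. Set
$$J_{\mathbf T}(\lambda)=\sum c_iJ_{T_i}(\lambda),\qquad \mathcal J(\mathbf T)=q^{-v}\sum c_i\,J_{M_n(T_i)}.$$
Call $\mathbf T$ *integral* if $J_{\mathbf T}(\lambda)\in\mathbb Z[q^{\pm1}]$ for all $\lambda\in Y_+$.

**Proposition 4.** *If $\mathbf T$ is integral, then $\mathcal J(\mathbf T)\in\Lambda$. Moreover $J_{\mathbf T}|_{q=1}$ is regular, and $\mathcal J(\mathbf T)|_{q=1}=\mathcal D(J_{\mathbf T}|_{q=1})$.*

*Proof.* Write $\mathcal J(\mathbf T)=g/\Pi$, where $g\in\widehat{\mathbb Z[q]}$ and $\Pi$ is a product of cyclotomic polynomials that clears the denominators of the $c_i$. The polynomial $\Phi_m$ is a unit in $\Lambda$ unless $m=p^j$ with $j\ge0$. The $\Phi_{p^j}$ are non-associate primes of $\Lambda$. So it suffices to show that $\Phi_m^e\mid\Pi$ implies $\Phi_m^e\mid g$.

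By the definition of the Habiro ring, $g=g_0+\Phi_m^eg_1$ with $g_0\in\mathbb Z[q]$ and $g_1\in\widehat{\mathbb Z[q]}$. Let $\eta$ be a primitive $m$-th root of unity. Suppose $g_0=\Phi_m^{e'}g_2$ with $e'<e$ and $g_2(\eta)\ne0$.

Take a prime $\ell>\max(m,r_{\mathfrak g})$ that does not divide the norm of $g_2(\eta)$. Let $\xi$ be $\eta$ times a primitive $\ell$-th root of unity. Proposition 3 gives
$$g(\xi)=\Pi(\xi)\sum_{\lambda,i}z_{\lambda,i}^n\,J_{\mathbf T}(\lambda)\big|_{q=\xi}\ \in\ \Phi_m(\xi)^e\,\overline{\mathbb Z}_\ell .$$
Since $\Phi_m(\xi)\neq0$, it follows that $g_2(\xi)\in\Phi_m(\xi)\overline{\mathbb Z}_\ell$. But $\xi\equiv\eta$ modulo the maximal ideal, so $g_2(\xi)$ is a unit and $\Phi_m(\xi)$ is not. This contradiction proves $\mathcal J(\mathbf T)\in\Lambda$.

For the value at $q=1$ we use (F4). Gluing all legs of a diagram $\Gamma$ to all legs of $\Gamma'$ gives diagrams of degree $\deg\Gamma'-\chi(\Gamma)$, where $\chi(\Gamma)$ is the Euler characteristic. By (a), (c) and (d), there are therefore formal functions $a_j$ on $\mathfrak g$, independent of $T$, such that
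$$q^{-v}J_{M_n(T)}=\sum_{j\ge0}h^j\,P_T(\partial)(a_j)(0),\qquad a_0=\mathsf j\,\delta^{-1}.$$

By linearity the same formula gives $\mathcal J(\mathbf T)$ in terms of $P_{\mathbf T}=\sum c_iP_{T_i}$. This is a Laurent series in $h$ whose coefficients are invariant polynomials. By (b) and the integrality of $\mathbf T$, it has no negative powers of $h$, and its constant term corresponds to $J_{\mathbf T}|_{q=1}$. Now set $h=0$ and use (6). ∎

## 5. Proof of Theorem A

Fix a prime $p\mid n$, and let $p^k$ be the exact power of $p$ dividing $n$.

### Step 1. Interpolation along torus knots

For an integer $a\ge0$ and $\lambda\in Y_+$, put
$$\phi_a(\lambda;y,q)=y^{(s-a)\kappa(\lambda)}\sum_\beta m_\lambda(\beta)\,y^{a|\beta|^2/2+(\beta|\rho)}\,[a\beta]\ \in\ \mathbb Z[y^{\pm1},q^{\pm1}].$$
The function $\phi_0(\lambda;y)=J_{U_s}(\lambda)|_{q=y}$ does not depend on $q$.

Let $a$ be a power of $p$, and let $b_0,b_1,\dots$ list the positive integers prime to $p$. For such a $b$, let $T_{a,b}$ be the $(a,b)$ torus knot with framing $sb$. Then $T_{a,1}=U_s$, and (F2) gives
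$$J_{T_{a,b}}(\lambda)=\phi_a(\lambda;q^b,q).$$

Form the divided differences
$$\mathbf T_{a,j}=\sum_{i=0}^j\frac{T_{a,b_i}}{\prod_{i'\le j,\ i'\ne i}(q^{b_i}-q^{b_{i'}})}.$$
A divided difference of a power of $y$ is an integral Laurent polynomial in the nodes. So $\mathbf T_{a,j}$ is integral. At $q=1$ all nodes equal $1$, so $J_{\mathbf T_{a,j}}(\lambda)|_{q=1}$ is the coefficient $t_{a,j}(\lambda)$ of $(y-1)^j$ in $\phi_a(\lambda;y,1)$.

By Proposition 4, the Newton series
$$f_a(y,q)=\sum_{j\ge0}\mathcal J(\mathbf T_{a,j})\prod_{i<j}(y-q^{b_i})$$
converges in $\mathbb Z_p[[y-1,q-1]]$. It satisfies
$$f_a(q^b,q)=q^{-v}J_{M_n(T_{a,b})},\qquad f_a(y,1)=\sum_j\mathcal D(t_{a,j})(y-1)^j. \tag{7}$$

### Step 2. The limit

The ring $\mathbb Z_p[[y-1,q-1]]$ is compact in the topology of its maximal ideal. Let $f$ be the limit of a convergent subsequence of $f_p,f_{p^2},\dots$. Taking $b=1$ in (7) gives
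$$f(q,q)=q^{-v}J_M. \tag{8}$$

Define $t_{0,j}$ from $\phi_0$ in the same way as $t_{a,j}$. For fixed $j$, we have $t_{a,j}(\lambda)\to t_{0,j}(\lambda)$ $p$-adically and uniformly in $\lambda$, as $a$ runs through the powers of $p$. Indeed $\binom{ae}{i}\in\frac ai\mathbb Z$ for all $e\in\mathbb Z$ and $i\geq1$, and
$$[a\beta]\big|_{q=1}=\prod_{\alpha>0}\frac{(a\beta+\rho|\alpha)}{(\rho|\alpha)}\in1+\frac{a}{\prod_{\alpha>0}(\rho|\alpha)}\,\mathbb Z .$$
Since $\mathcal D(t_{a,j}-t_{0,j})$ is a finite integer combination of values of $t_{a,j}-t_{0,j}$, it tends to $0$. Hence
$$f(y,1)=G_s(y). \tag{9}$$

### Step 3. The series at roots of unity

Let $\xi$ have order $r=p^\nu>r_{\mathfrak g}$, with $\nu>k$. Take the $z_{\lambda,i}$ of Proposition 3 with $\ell=p$. For $d\mid n$, let $H_d(y)$ be the polynomial of degree less than $\deg\Phi_r$ such that
$$H_d(y)\equiv\sum_{\lambda,i}z_{\lambda,i}^d\,\phi_0(\lambda;y)\pmod{\Phi_r(y)}.$$
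If $r\mid a$, then $[a\beta]=1$ at $q=\xi$, so $\phi_a(\lambda;\xi^b,\xi)=\phi_0(\lambda;\xi^b)$. Proposition 3 then gives
$$H_d(\xi^b)=\xi^{-v_d}J_{M_d(T_{a,b})}(\xi)\qquad(p\nmid b).$$

This has two consequences. First, $H_d\in\mathbb Q(\xi)[y]$, by Lagrange interpolation. Second, by (7) and passage to the limit, $H_n(y)$ and $f(y,\xi)$ agree at all roots of $\Phi_r$. So $H_n(y)$ is the Weierstrass remainder of $f(y,\xi)$ modulo $\Phi_r(y)$.

**Claim.** *The coefficients of $H_n$ lie in $\mathcal R=\sum_{d\mid n}\frac nd\,\mathbb Z_p[\xi^d]$.*

Fix a power of $y$. Its coefficient in $H_d$ is $h_d=\sum_{\lambda,i}e_\lambda z_{\lambda,i}^d$, where the integers $e_\lambda$ do not depend on $d$. Factor
$$\prod_{\lambda,i}(1-z_{\lambda,i}x)^{e_\lambda}=\prod_{j\ge1}(1-w_jx^j),\qquad w_j\in\overline{\mathbb Z}_p .$$
Taking logarithmic derivatives gives $h_d=\sum_{j\mid d}j\,w_j^{d/j}$. We know that $h_d\in\mathbb Q(\xi)$ for all $d\mid n$. By induction, $w_d\in\mathbb Q(\xi)\cap\overline{\mathbb Z}_p\subset\mathbb Z_p[\xi]$ for all $d\mid n$.

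Now let $w=\sum c_i\xi^i$ with $c_i\in\mathbb Z_p$. Expand $w^e$ as a sum over words of length $e$, and group the words into orbits under rotation. A word in an orbit of size $e/d$ is a $d$-fold repetition. Hence $w^e\in\sum_{d\mid e}\frac ed\mathbb Z_p[\xi^d]$. It follows that $jw_j^{n/j}\in\mathcal R$ for each $j\mid n$, which proves the claim.

### Step 4. Back to power series

Put $Q=q^{p^k}$. The ring $\Lambda$ is free over $\mathbb Z_p[[Q-1]]$ with basis $q^i$, $0\le i<p^k$. So we can write
$$f(y,q)=\sum_{0\le i<p^k}q^i\,g_i(y,Q),\qquad g_i\in\mathbb Z_p[[y-1,Q-1]].$$
Put $n_i=p^k/\gcd(i,p^k)$. We show that $n_i$ divides $g_i$.

The ring $\mathbb Z_p[\xi]$ is likewise free over $\mathbb Z_p[\xi^{p^k}]$ with basis $\xi^i$, and
$$\mathcal R\subset\bigoplus_i n_i\,\xi^i\,\mathbb Z_p[\xi^{p^k}].$$
By Step 3, for all large $\nu$ the image of $g_i$ is divisible by $n_i$ in the torsion-free ring
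$$\mathbb Z_p[[y-1,Q-1]]\big/\big(\Phi_{p^\nu}(y),\,\Phi_{p^{\nu-k}}(Q)\big).$$

Suppose $g_i=p^tg$ with $p\nmid g$ and $p^t<n_i$. Then for all large $\nu$,
$$g\in\big(p,\ (y-1)^{\varphi(p^\nu)},\ (Q-1)^{\varphi(p^{\nu-k})}\big),$$
where $\varphi$ is Euler's function. This forces $p\mid g$, a contradiction. So $n_i\mid g_i$.

### Step 5. Conclusion

The integer $n/p^k$ is a unit in $\Lambda$. So $I_n\Lambda$ contains $Q-1$ and every $n_i(q^i-1)$. Step 4 therefore gives $f(y,q)\equiv f(y,1)$ modulo the ideal generated by $I_n$. Substituting $y=q$ and using (8) and (9), we get
$$q^{-v}J_M-G_s\in I_n\,\mathbb Z_p[[q-1]]\qquad\text{for every prime }p\mid n.$$

Both series have constant term $1$. Also $I_n=(q-1)I'$ for an ideal $I'$ containing $n$. Membership in $I'$ can be tested in
$$(\mathbb Z/n)[[q-1]]=\prod_{p\mid n}\mathbb Z_p[[q-1]]/(n).$$
Hence $q^{-v}J_M-G_s\in I_n$. ∎

## 6. Consequences

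### Proof of Theorem C

Let $M$ be $p$-periodic. Since $\prod_{\omega^p=1}\Delta_K(\omega)=\pm1$, the polynomial $\Delta_K$ is a unit of $\mathbb Z[t]/(t^p-1)$. The sign is $+$, because the factors with $\omega\neq1$ are real and occur in equal pairs.

The covering formula for the Alexander polynomial reads $\Delta(t^p)=\prod_{\omega^p=1}\Delta_K(\omega t)$. It gives $\Delta\equiv\Delta_K$ modulo $p$. Both polynomials equal $1$ at $t=1$, so they are congruent modulo $p(t-1)$. Now (2) has the required form, with $u=\Delta_K^{-1}$ and $c=\sigma/8$.

Conversely, let $u$ and $c$ be given. Since $p$ is odd, $u^{-1}$ lifts to a symmetric Laurent polynomial with value $1$ at $1$. By Seifert's theorem, this is the Alexander polynomial of a knot $K_0\subset S^3$.

The torus knot $T(2,2p+1)$ has Alexander polynomial $t^{-p}(t^{2p+1}+1)/(t+1)$, which is $1$ modulo $t^p-1$. Its signature at $e^{\pm2\pi ij/p}$ is $-4j$ for $0<j<p/2$. So it has $\sigma/8=-(p^2-1)/8$, which is prime to $p$.

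Adding copies of this knot to $K_0$ gives a knot $K$ with $\Delta_K\equiv u^{-1}$ modulo $t^p-1$ and $\sigma/8\equiv c$ modulo $p$. Its $p$-fold branched cover is a $p$-periodic homology sphere. By the first part of the proof it has the prescribed residues. ∎

### Proof of Corollary B

Elements of $I_n$ have derivative divisible by $n$ at $q=1$, and the product in (2) has derivative $0$ there. So $J'_M(1)\equiv v$ modulo $n$. Since $q^n-1\in I_n$, we get
$$\hat J^{\mathfrak g}_M\equiv\prod_{\alpha>0}\Delta\big(q^{(\alpha|\rho)}\big)^{-1}\pmod{I_n}.$$
The substitutions $q\mapsto q^a$, for $a\in\mathbb Z$, map $I_n$ into itself. This gives the congruences modulo $I_n$ in parts 1 and 2.

If $\xi$ has order $p$ and $p^k\mid n$, evaluation at $\xi$ maps $I_n$ into $p^k(1-\xi)\mathbb Z_p[\xi]$. This completes part 1.

For part 3, Theorem C gives $J_M(\xi)=\varepsilon(1+p(1-\xi)z)$, with $\varepsilon$ a unit of $\mathbb Z[\xi]$ and $z\in\mathbb Z[\xi]$. The unit $\varepsilon$ has norm $1$, and $p$ divides the trace of $(1-\xi)z$. So the norm of $J_M(\xi)$ is $1$ modulo $p^2$. ∎

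### Examples

We use the $sl_2$ formulas in [CL, §6], with $\xi$ of order $5$.

**A check of (2).** The Poincaré sphere $P$ is the 5-fold branched cover of the right-handed trefoil. Here $\sigma=-8$, $v=-6$ and $\Delta=t-1+t^{-1}$. Direct evaluation gives
$$J_P(\xi)=\xi+\xi^2-\xi^4=\xi^{-6}\Delta(\xi)^{-1}.$$

**Corollary B is strictly stronger than (1).** Let $S=\Sigma(2,3,7)$ and $M=S\,\#\,(-S)$. Then $J^{\mathfrak g}_M(q)=J^{\mathfrak g}_S(q)J^{\mathfrak g}_S(q^{-1})$. So $\hat J_M=J_M$, and $M$ satisfies (1) for every $\mathfrak g$ and every $p$.

For $sl_2$ we have $J_S(\xi)=\xi^3+\xi^2-\xi$, which has norm $11$. Thus $J_M(\xi)$ has norm $121\not\equiv1\pmod{25}$. By part 3, $M$ is not 5-periodic.

For $sl_4$ and $r=5$, the set $\mathcal C$ in (F3) is $\{0\}$, so $J_M^{sl_4}(\xi)=1$. The positive roots have heights $1,1,1,2,2,3$, so
$$\prod_{\alpha>0}J_M^{sl_2}\big(\xi^{(\alpha|\rho)}\big)=11^3.$$
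The two sides of part 2 are therefore different elements of $\widehat{\mathbb Z[q]}$, and so have different Taylor series. A nonzero series lies in $I_p$ for only finitely many $p$. Hence part 2 excludes all but finitely many prime periods of $M$.
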